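# Exact low-temperature Ramsey response of mobile impurities in a Fermi gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** A recent Hartree–Fock extension of the mass-gap model predicts that the Fermi polaron melts at $T^*=k_F^2/4M$, with $M$ the impurity mass, and that thermal effects are exponentially small for $T\ll T^*$. That theory replaces the recoil interaction by a frozen mean field. Here we treat recoil exactly, for a three-dimensional gas with a cutoff contact interaction. Below a coupling threshold that does not depend on $M$, we prove that as $T\to0$ at fixed $Tt$ the polaron line contributes $Ze^{-iEt}(1-i\kappa Tt)^{-3/2}$ to the Ramsey response. Here $E$, $Z$ and $M^*$ are the zero-temperature energy, weight and effective mass, and $\kappa=1-M/M^*\in(0,1)$. At each thermal momentum the line keeps its full weight $Z$ and has width $o(T)$. The scale $T^*$ enters through a power-law bound on the effect of thermal excitations of the gas. For arbitrary coupling we show that the response at fixed time is analytic in $T$, and that quantum beats of heavy impurities survive far above $T^*$.

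## I. Introduction

The fate of an impurity in an ideal Fermi gas depends on whether it can recoil. A static impurity undergoes Anderson's orthogonality catastrophe [1], and at low temperature the gas destroys its Ramsey coherence at a rate proportional to $T$ [2,3]. A mobile impurity in three dimensions is instead expected to form a polaron of nonzero weight. At $T=0$ this picture is supported by effective-action arguments [4] and by high-order diagrammatic Monte Carlo [5].

The mass-gap model [6–8] connects the two cases by keeping the quadratic part of the recoil interaction. Gong [9] extended it to $T>0$ in the Hartree–Fock approximation and found that the gap and the Ramsey beats both vanish at $T^*=k_F^2/4M$. Other thermal calculations for mobile impurities truncate the number of particle–hole pairs or sum a subset of diagrams [10,11]. These approximations come without error control at times of order $1/T$.

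Here we determine the response on that time scale, with all recoil terms and any number of pairs included. For weak coupling and every finite mass, its slowly varying part obeys

$$
\bar S(t)\to\frac{Z}{(1-i\kappa Tt)^{3/2}},\qquad \kappa=1-\frac{M}{M^*},\tag{1}
$$

as $T\to0$ at fixed $Tt$. One obtains this form by *assuming* a thermal gas of undamped quasiparticles, as is done in modeling measured spectra [12,13]. The importance of the momentum average for Ramsey signals was noted in Ref. [10]. Our contribution is to derive Eq. (1) from the Hamiltonian. This requires showing that thermal particle–hole pairs drop out at times of order $1/T$, which is false for a static impurity.

Section II introduces the model and controls the imaginary-time propagator. It also derives the zero-temperature properties that we need. Section III converts these estimates into real-time results. Sections IV and V discuss their scope and conclude.

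## II. Model and finite-temperature impurity propagator

### A. Model

In a periodic box of volume $\mathcal V$ we take $\hat H=\hat H_0+\hat V$, with

$$
\hat H_0=\frac{\hat{\mathbf p}^2}{2M}+\hat H_f,\qquad
\hat H_f=\sum_{\mathbf k}\epsilon_k\hat c^\dagger_{\mathbf k}\hat c_{\mathbf k},\qquad
\hat V=\frac g{\mathcal V}\sum_{k,k'<\Lambda}e^{i(\mathbf k'-\mathbf k)\cdot\hat{\mathbf r}}\hat c^\dagger_{\mathbf k}\hat c_{\mathbf k'}.\tag{2}
$$

Here $\epsilon_k=k^2/2m-E_F$, and $\Lambda\ge2k_F$ is a finite cutoff. The scattering length $a$ is fixed by $1/g=m_r/2\pi a-m_r\Lambda/\pi^2$, with $m_r$ the reduced mass. The norm $\|\hat V\|$ stays bounded as $\mathcal V\to\infty$.

We set $\hbar=k_B=k_F=E_F=1$, so that $m=1/2$ and $T^*=1/4M$. The interaction strength is measured by

$$
\lambda=g\quad(g>0),\qquad \lambda=\Big(\frac1{|g|}-\frac{m\Lambda}{\pi^2}\Big)^{-1}\quad(g<0).\tag{3}
$$

Except in Theorem 2, we assume $0<\lambda\le\lambda_0$. The threshold $\lambda_0$ is a sufficiently small numerical constant, independent of $M$ and $\Lambda$. Note that $|g|\le\lambda$.

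The gas is in the grand-canonical state $\hat\rho$, with Fermi occupations $n_k$ at $T=1/\beta$. Again excepting Theorem 2, we take $T\le1$ and $|\mu-1|\le T^2$. At low temperature this covers both fixed chemical potential and fixed density. The impurity propagator is

$$
\mathcal G_{\mathbf p,T}(\tau)=\operatorname{Tr}\big[\hat\rho\,e^{\tau\hat H_f}\langle\mathbf p|e^{-\tau\hat H}|\mathbf p\rangle\big],\qquad0\le\tau\le\beta.\tag{4}
$$

Below, $C$ denotes numerical constants, while $C_\Lambda$ and $C_{M,\Lambda}$ depend only on their subscripts. We write $\langle x\rangle=(1+|x|^2)^{1/2}$ and $\gamma=9/10$.

### B. Lee–Low–Pines transformation and exact determinant representation

Let $X_s$ be three-dimensional Brownian motion with $X_0=0$ and variance $s/M$ per component, and let $\mathbb E$ be its expectation. Expand Eq. (4) in $\hat V$, using the Feynman–Kac formula for the impurity and Wick's theorem for the gas. Hölder's inequality for traces bounds the $n$th term by $(\tau\|\hat V\|)^n/n!$, so the thermodynamic limit can be taken term by term. The result is a Fredholm series, whose sum is

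$$
\mathcal G_{\mathbf p,T}(\tau)=\mathbb E\big[e^{-i\mathbf p\cdot X_\tau}D_T(X)\big],\qquad
D_T=e^{g\tau G_T(0,0)}\,{\det}_2(1+gG_T).\tag{5}
$$

Here $\det_2$ is the regularized determinant for Hilbert–Schmidt (HS) operators [14]. The operator $G_T$ acts on $L^2[0,\tau]$ with kernel $G_T(X_s-X_{s'},s-s')$, where

$$
G_T(x,s)=\int_{k<\Lambda}\frac{d^3k}{(2\pi)^3}\,e^{i\mathbf k\cdot x-s\epsilon_k}\,[\theta(s)-n_k],\qquad\theta(0)=0.\tag{6}
$$

At $T=0$ we also use the Lee–Low–Pines frame [15]. On the infinite-volume Fock space of particles and holes, with the Fermi sea $\Omega$ as vacuum,

$$
\hat H(\mathbf p)=\hat H_f+\frac{(\mathbf p-\hat{\mathbf P}_f)^2}{2M}+\hat V_0,\qquad
\mathcal G_{\mathbf p,0}(\tau)=\langle\Omega|e^{-\tau\hat H(\mathbf p)}|\Omega\rangle.\tag{7}
$$

Here $\hat H_f\ge0$ is measured from the Fermi sea, $\hat{\mathbf P}_f$ is the gas momentum, and $\hat V_0$ is $\hat V$ at $\mathbf r=0$. All $\hat H(\mathbf p)$ have the same domain.

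*Bounds on the kernel.* Angular integration in Eq. (6) produces the weight $f_x(\epsilon)\,d\epsilon$ on $-1<\epsilon<\Lambda^2-1$, with

$$
f_x(\epsilon)=\frac{\sin(|x|\sqrt{1+\epsilon})}{4\pi^2|x|},\qquad
|f_x(\epsilon)-f_x(0)|\le\frac{|\epsilon|}{4\pi^2}.\tag{8}
$$

The function $\sin|y|/|y|$ and its first two derivatives are $O(1/\langle y\rangle)$. Splitting the integral at $\epsilon=1$ therefore gives, for any unit vector $\mathbf e$,

$$
|(\mathbf e\cdot\nabla)^jG_0(x,s)|\le\frac1{\langle x\rangle}\Big[\frac C{\langle s\rangle}+C_\Lambda e^{-|s|}\Big],\qquad j=0,1,2.\tag{9}
$$

The thermal change $\delta n$ of the occupations obeys $|\delta n(\epsilon)|\le Ce^{-\beta|\epsilon|}$. Hence $\Gamma=G_T-G_0$ satisfies

$$
\Gamma(x,s)=-\int d\epsilon\,f_x(\epsilon)\,\delta n(\epsilon)\,e^{-s\epsilon},\qquad
|\Gamma(x,s)|\le\frac{CT}{\langle x\rangle}\quad(|s|\le\beta/2).\tag{10}
$$

In particular, the operator $\Gamma$ has norm at most $C$ when $\tau\le\beta/2$.

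*Positivity of the determinant.* We bound the Hermitian part of $G_0$ for an arbitrary path.

In the range $|\epsilon|<1$, replacing $f_x(\epsilon)$ by $f_x(0)$ gives a real antisymmetric kernel, which has no Hermitian part. By Eq. (8), the error is dominated by a function of $s-s'$ with integral $1/2\pi^2$. Its operator norm is therefore at most $1/2\pi^2$.

In the range $\epsilon>1$, each $\mathbf k$ contributes $\theta(s-s')e^{-(s-s')\epsilon_k}$, conjugated by the phase $e^{i\mathbf k\cdot X_s}$. Its Hermitian part lies between $0$ and $1/\epsilon_k$. The momentum integral of $1/\epsilon_k$ over this range is at most $\Lambda/2\pi^2=m\Lambda/\pi^2$.

For $G=G_0$ and any $\tau$ we conclude that

$$
\operatorname{sgn}(g)\operatorname{Re}(g^{-1}+G)\ge\frac1\lambda-C\ge\frac1{2\lambda},\qquad
\|R\|\le2\lambda,\quad R=(g^{-1}+G)^{-1}.\tag{11}
$$

The same holds for $G=G_0+\vartheta\Gamma$ with $0\le\vartheta\le1$ and $\tau\le\beta/2$. The real number $D_T$ thus cannot vanish as the coupling is raised from zero to $g$, and we may write $D_T=e^{W_T}>0$. Its variations follow from

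$$
\delta\ln{\det}_2(1+gG)=\operatorname{Tr}[(R-g)\,\delta G],\qquad R-g=-gGR.\tag{12}
$$

### C. Delocalization of the impurity path

Put $\mathcal Z(\tau)=\mathcal G_{0,0}(\tau)$, and let $\mathbb P_\tau$ be the path measure with weight $e^{W_0}/\mathcal Z(\tau)$. We denote its expectation by $\mathbb E_\tau$ and its $L^b$ norms by $\|\cdot\|_b$. The idea that spreading of the path removes the infrared singularity goes back to Ref. [4]. We establish the spreading by a shift argument of Mermin–Wagner type [16], combined with Hardy's inequality.

A *ramp of length $r$* is a function $\varphi$ that rises linearly from 0 to 1 on a subinterval of $[0,\tau]$ of length $r$, and is constant elsewhere. Let $\partial_\varphi$ be the derivative along the path shift $\varphi(s)\mathbf e$. Write $G$, $G'$, $G''$ for the operators with the three kernels in Eq. (9). Then $\partial_\varphi G=[\varphi,G']$ and $\partial_\varphi G'=[\varphi,G'']$.

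Define $(Y,Y')=\operatorname{Tr}[RYRY']$. Equation (12) and the identity $[\chi,R]=-R[\chi,G]R$ give, for two ramps,

$$
\partial_\varphi\partial_\chi W_0=([\varphi,G''],[\chi,G])-([\varphi,G'],[\chi,G']).\tag{13}
$$

Thus $|\partial_\varphi\partial_\chi W_0|\le8\lambda^2\Xi_\varphi\Xi_\chi$, where $\Xi_\varphi$ is the largest HS norm among $[\varphi,G]$, $[\varphi,G']$ and $[\varphi,G'']$.

A ramp satisfies $\int ds\,[\varphi(s+r')-\varphi(s)]^2\le\min(r'^2/r,r')$. Equation (9) and Minkowski's inequality then yield

$$
\|\Xi_\varphi^2\|_b\le C\int_0^\tau\frac{dr'}{\max(r,r')}\,\sup_s\big\|\langle X_{s+r'}-X_s\rangle^{-2}\big\|_b+\frac{C_\Lambda}r.\tag{14}
$$

For a ramp on $[s,s+r]$, Gaussian integration by parts reads

$$
\mathbb E_\tau[\partial_\varphi F]=\mathbb E_\tau[\sigma_\varphi F],\qquad
\sigma_\varphi=\frac Mr\,\mathbf e\cdot(X_{s+r}-X_s)-\partial_\varphi W_0.\tag{15}
$$

It applies to all $F$ used below, since at fixed $\tau$ the function $W_0$ and its derivatives are bounded.

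**Lemma 1.** Let $\bar M=M+C_\Lambda$. For all $0\le s<s+r\le\tau$ and $y\in\mathbb R^3$,

$$
\big\|\langle X_{s+r}-X_s-y\rangle^{-2}\big\|_{5/4}\le C(\bar M/r)^\gamma.
$$

*Proof.* Let $J(r)\le1$ be the supremum of the left side over $s$ and $y$. Set $\mathcal J=\sup_{r\le\tau}(r/\bar M)^\gamma J(r)$, which is finite.

The vector field $z\langle z\rangle^{-5/2}$ has divergence at least $\frac12\langle z\rangle^{-5/2}$ and modulus at most $\langle z\rangle^{-3/2}$. Insert its components in Eq. (15), with $z=X_{s+r}-X_s-y$, and sum over three orthogonal directions. Hölder's inequality gives $J(r)\le C\sup_{s,\mathbf e}\|\sigma_\varphi\|_{5/2}^2$.

Next choose $F=\sigma_\varphi|\sigma_\varphi|^{1/2}$. Since $\partial_\varphi\sigma_\varphi=M/r-\partial_\varphi^2W_0$,

$$
\|\sigma_\varphi\|_{5/2}^2\le\tfrac32\|\partial_\varphi\sigma_\varphi\|_{5/4}\le\tfrac32\big(M/r+8\lambda^2\|\Xi_\varphi^2\|_{5/4}\big).
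$$

Because $0<\gamma<1$, Eq. (14) now gives

$$
J(r)\le C\bar M/r+C\lambda^2\mathcal J(\bar M/r)^\gamma.
$$

Use this for $r\ge\bar M$, and $J\le1$ for $r<\bar M$. Then $\mathcal J\le C+C\lambda^2\mathcal J$, which proves the claim for small $\lambda_0$. ∎

For ramps of length $r\ge1$, the same inequalities give

$$
\|\sigma_\varphi\|_{5/2}+\|\Xi_\varphi\|_{5/2}\le C_{M,\Lambda}r^{-\gamma/2},\qquad
\|\Xi_\varphi^2\|_{5/3}\le C_{M,\Lambda}r^{-3\gamma/4}.\tag{16}
$$

The second bound uses $\|F\|_{5/3}\le\|F\|_{5/4}^{3/4}$ for $0\le F\le1$.

### D. Finite-temperature correction

**Lemma 2.** For all $M$, all $\mathbf p$ and $\tau\le\beta/2$,

$$
|\mathcal G_{\mathbf p,T}(\tau)-\mathcal G_{\mathbf p,0}(\tau)|\le C_\Lambda\lambda\big[T^{1/2}+(T/T^*)^{9/10}\big]\,\mathcal Z(\tau).\tag{17}
$$

*Proof.* Write $\Gamma(x,s)=\Gamma(x,0)+sB(x,s)$. The inequality $|1-e^{-s\epsilon}|\le|s\epsilon|e^{|s\epsilon|}$ gives $|B|\le CT^2/\langle x\rangle$.

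We also have $|\Gamma(x,0)|\le CT^2$, uniformly in $x$. Indeed, by Eq. (8), replacing $f_x(\epsilon)$ by $f_x(0)$ costs $O(T^2)$, and $\int\delta n\,d\epsilon=\mu-1+O(Te^{-\beta})$.

Let $R_\vartheta$ correspond to $G_\vartheta=G_0+\vartheta\Gamma$. By Eq. (12),

$$
W_T-W_0=g\tau\Gamma(0,0)+\int_0^1d\vartheta\,\operatorname{Tr}[(R_\vartheta-g)\Gamma].
$$

The first term is $O(\lambda T)$. The kernel $\Gamma(X_s-X_{s'},0)$ has HS norm at most $CT$, and $\|R_\vartheta-g\|_{\rm HS}\le C_\Lambda\lambda^2T^{-1/2}$. This part of the trace is therefore at most $C_\Lambda\lambda^2T^{1/2}$.

The rest of $\Gamma$ is the commutator $[s,B]$, where $s$ denotes multiplication by time. It contributes

$$
\operatorname{Tr}\big[(R_\vartheta-g)[s,B]\big]=\operatorname{Tr}\big[R_\vartheta[s,G_\vartheta]R_\vartheta B\big].
$$

By Eqs. (9) and (10), the kernel of $[s,G_\vartheta]$ is bounded by $C_\Lambda/\langle X_s-X_{s'}\rangle$. For every path we obtain

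$$
|W_T-W_0|\le C_\Lambda\lambda T^{1/2}+C_\Lambda\lambda^2T^2\int_0^\tau\!\!\int_0^\tau\frac{ds\,ds'}{\langle X_s-X_{s'}\rangle^2}.\tag{18}
$$

The right side never exceeds $C_\Lambda$, so $|e^{W_T-W_0}-1|\le C_\Lambda|W_T-W_0|$. By Lemma 1, the last term of Eq. (18) has $\mathbb P_\tau$ mean at most $C_\Lambda\lambda^2(\bar MT)^\gamma$. Inserting this in Eq. (5) proves Eq. (17). ∎

### E. Quasiparticle weight

Let $E$ be the bottom of the spectral measure of $\hat H(0)$ in the state $\Omega$, and let $Z$ be the weight of that measure at $E$. Splitting the measure at $E+\delta$, applying the Cauchy–Schwarz inequality and letting $\delta\to0$ gives the standard bound (cf. Ref. [17])

$$
Z\ge\limsup_{\tau\to\infty}\mathcal Z(\tau)^2/\mathcal Z(2\tau).
$$

Cut a path of duration $2\tau$ in half, and let $W_\times$ be $W_0$ minus its values on the two halves. Decompose $G=G_{\rm d}+G_\times$ into block-diagonal and off-diagonal parts.

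For $0\le\vartheta\le1$, the operator $G_{\rm d}+\vartheta G_\times$ is a convex combination of $G$ and its unitary conjugate $G_{\rm d}-G_\times$. It therefore obeys Eq. (11). The first $\vartheta$ derivative of the log determinant vanishes at $\vartheta=0$, and the second is $-(G_\times,G_\times)$. Hence $|W_\times|\le2\lambda^2\|G_\times\|_{\rm HS}^2$, and Lemma 1 gives

$$
\mathbb E_{2\tau}|W_\times|\le C_\Lambda\lambda^2\int_0^\infty\frac{r\,dr}{\langle r\rangle^2}\min\{1,(\bar M/r)^\gamma\}\le L,\qquad L=C_\Lambda\lambda^2\ln(2+M).\tag{19}
$$

The same bound holds under $\mathbb P_\tau\otimes\mathbb P_\tau$. To see this, apply Lemma 1 to the longer part of an interval crossing the cut, and absorb the independent shorter part into $y$.

Jensen's inequality gives $\mathcal Z(\tau)^2/\mathcal Z(2\tau)=\mathbb E_{2\tau}e^{-W_\times}\ge e^{-L}$. Thus $Z\ge e^{-L}>0$. Let $\psi$ be the normalized projection of $\Omega$ onto the eigenspace at $E$.

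We also need to know that no other state competes with $\psi$. For a path of duration $l$, let $\hat U_X$ be the Dyson series in $-\hat V_0$ built from the free propagators

$$
\exp\big[-(s-s')\hat H_f+i(X_s-X_{s'})\cdot\hat{\mathbf P}_f\big].
$$

Then $\langle\Omega|\hat U_X|\Omega\rangle=D_0(X)$. For a bounded path functional $F$, define $\hat O_F=e^{El}\,\mathbb E[F\hat U_X]$.

This family of bounded operators is closed under products, by concatenation of paths, and under adjoints, by time reversal. It contains $e^{-l[\hat H(\mathbf p)-E]}$, for which $F=e^{-i\mathbf p\cdot X_l}$. The closed span $\mathcal K$ of the vectors $\hat O_F\Omega$ therefore reduces every $\hat H(\mathbf p)$. So does the closed span $\mathcal K_0\subset\mathcal K$ of the vectors $\hat O_F\psi$.

**Lemma 3.** On $\mathcal K$ one has $\hat H(\mathbf p)\ge E$ for every $\mathbf p$. In $\mathcal K_0$, the kernel of $\hat K=\hat H(0)-E$ is spanned by $\psi$.

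*Proof.* Positivity of $D_0$ implies

$$
\langle\hat O_F\Omega|e^{-\tau\hat H(\mathbf p)}|\hat O_F\Omega\rangle\le\sup|F|^2\,e^{2El}\mathcal Z(\tau+2l)\le\sup|F|^2\,e^{-E\tau}.
$$

This proves the first claim. It follows that $e^{-s\hat K}\to\hat\Pi$ strongly on $\mathcal K$, where $\hat\Pi$ projects onto $\ker\hat K$.

For the second claim we use the principle that a bounded interaction across a cut excludes coexisting phases [18]. Let $\tau=nl$, let $F_j$ be $F$ evaluated on the increments in the $j$th block, and let $\bar F=n^{-1}\sum_jF_j$. When the blocks $i,j$ are far from each other and from the ends,

$$
\mathbb E_\tau F_j\to\langle\psi|\hat O_F|\psi\rangle,\qquad
\mathbb E_\tau[F_iF_j]\to\langle\psi|\hat O_F\hat\Pi\hat O_F|\psi\rangle.\tag{20}
$$

For real $F$, the averages $\bar F$ over the two halves of a path thus become equal in mean square under $\mathbb P_{2\tau}$.

Suppose an event has probability $\alpha>0$ under $\mathbb P_\tau\otimes\mathbb P_\tau$. Jensen's inequality, conditioned on that event, shows that its $\mathbb P_{2\tau}$ probability is at least $\alpha e^{-L-L/\alpha}$. The two averages therefore also become equal in probability under the product measure. There they are bounded, independent and identically distributed, so the variance of $\bar F$ tends to zero.

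Taking real and imaginary parts extends this to complex $F$. Equation (20) now gives

$$
\langle\psi|\hat O_F\hat\Pi\hat O_F|\psi\rangle=\langle\psi|\hat O_F|\psi\rangle^2.
$$

For self-adjoint $\hat O_F$ this is equality in the Cauchy–Schwarz inequality, so $\hat\Pi\hat O_F\psi\propto\psi$. Every $\hat O_F$ is a linear combination of two self-adjoint members of the family, which completes the proof. ∎

### F. Effective mass

No spectral gap is available to justify an expansion of an eigenvalue in $\mathbf p$. We instead identify $M^*$ with the inverse diffusion constant of the path, as for bosonic polarons [19]. The resolvent argument is in the spirit of Kipnis and Varadhan [20].

**Lemma 4.** There is a mass $M^*$ with $M<M^*\le M+C_{M,\Lambda}\lambda^2$ such that, for all $\mathbf q$ and $u>0$,

$$
\lim_{\eta\to0}e^{Eu/\eta^2}\,\mathcal G_{\eta\mathbf q,0}(u/\eta^2)=Ze^{-uq^2/2M^*}.
$$

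*Proof. Existence of the limit.* Put $\hat Q=-\mathbf q\cdot\hat{\mathbf P}_f/M$ and $c=q^2/2M$. By Lemma 3,

$$
\hat K_\eta=\eta^{-2}[\hat H(\eta\mathbf q)-E]=\eta^{-2}\hat K+\eta^{-1}\hat Q+c\ge0
$$

on $\mathcal K$, for both signs of $\eta$. In particular, $\langle\psi|\hat Q|\psi\rangle=0$.

Evaluate this inequality on $\psi+\eta v$, with $v\in\mathcal K_0$ in the domain of $\hat K$. Letting $\eta\to0$ and optimizing over multiples of $v$ gives $|\langle v|\hat Q\psi\rangle|^2\le c\langle v|\hat Kv\rangle$. Hence $\hat Q\psi=\hat K^{1/2}\xi$ for some $\xi\in\mathcal K_0$ with $\xi\perp\psi$ and $\|\xi\|^2\le c$. By rotational invariance,

$$
\|\xi\|^2=\kappa c,\qquad\kappa=\frac2M\big\|\hat K^{-1/2}\hat P_{f,z}\psi\big\|^2\le1.\tag{21}
$$

Fix $z>0$ and $v_0\in\mathcal K$, and let $\phi_\eta=(\hat K_\eta+z)^{-1}v_0$. Positivity of $\hat K_{2\eta}$ implies $\hat K_\eta\ge\frac12\eta^{-2}\hat K-c$. Both $\phi_\eta$ and $\eta^{-1}\hat K^{1/2}\phi_\eta$ are therefore bounded, and every weak limit point of $\phi_\eta$ lies in $\ker\hat K$. The component $\Omega-\sqrt Z\psi$ is orthogonal to that kernel, so it drops out of $\langle\Omega|(\hat K_\eta+z)^{-1}|\Omega\rangle$ in the limit.

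It remains to take $v_0=\psi$ and work in $\mathcal K_0$. Along a subsequence, $\phi_\eta\to\alpha\psi$ and $\eta^{-1}\hat K^{1/2}\phi_\eta\to\zeta\perp\psi$ weakly. Testing $(\hat K_\eta+z)\phi_\eta=\psi$ against $\eta v$ gives $\zeta=-\alpha\xi$. Testing it against $\psi$ gives $\langle\xi|\zeta\rangle+(c+z)\alpha=1$. These equations determine $\alpha$, so

$$
\langle\Omega|(\hat K_\eta+z)^{-1}|\Omega\rangle\to\frac Z{z+(1-\kappa)c}.
$$

Linear combinations of the functions $1/(x+z)$ approximate $e^{-ux}$ uniformly on $x\ge0$. This proves the limit, with $1/M^*=(1-\kappa)/M$.

If $\kappa$ vanished, then $\hat{\mathbf P}_f\psi=0$. The only eigenvector of $\hat{\mathbf P}_f$ is $\Omega$, which is not an eigenvector of $\hat H(0)$ for $g\ne0$. Thus $M^*>M$.

*Upper bound on $M^*$.* Take three ramps $\varphi,h,\chi$ of equal length $r\ge1$, rising on nonoverlapping intervals in that order. Let $\Xi=\max(\Xi_\varphi,\Xi_h,\Xi_\chi)$, and write $\simeq$ for equality up to $C\lambda^3\Xi^3$.

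Let $Y$ be the commutator of $\varphi$ with any of $G,G',G''$, and let $Y'$ be such a commutator with $\chi$. The ordering of the ramps implies

$$
hYh=0,\qquad(1-h)Y'(1-h)=0.
$$

Since $\|[h,R]\|_{\rm HS}\le4\lambda^2\Xi$, factors of $h$ can be moved through $R$ in $(Y,Y')$ up to the allowed error.

Let $x$ and $y$ denote left and right multiplication of $Y$ by $h$. They obey

$$
1-(x-y)^2=(1+x+y)(1-x)(1-y)+(3-x-y)xy.
$$

The second term on the right annihilates $Y$. The first gives zero once its factors $1-h$ are moved onto $Y'$. It follows that

$$
(Y,Y')\simeq([h,[h,Y]],Y')\simeq-([h,Y],[h,Y']).
$$

Now set $\Phi=([h,[\varphi,G']],[\chi,G])$, so that $|\Phi|\le4\lambda^2\Xi^2$. In $\partial_h\Phi$, the terms in which the derivative acts on $R$ are within the allowed error. Comparing the other two terms with Eq. (13) gives $\partial_h\Phi\simeq\partial_\varphi\partial_\chi W_0$. Equations (15) and (16) then yield

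$$
|\mathbb E_\tau\partial_\varphi\partial_\chi W_0|\le C\lambda^2\big(\|\sigma_h\|_{5/2}+\|\Xi\|_{5/2}\big)\|\Xi^2\|_{5/3}\le C_{M,\Lambda}\lambda^2r^{-9/8}.\tag{22}
$$

Take $\tau=2^n$ and the full ramp $\varphi_0(s)=s/\tau$. Tile $[0,\tau]^2$ by pairs of nonadjacent dyadic intervals of equal length $r\ge1$ whose parents are adjacent, together with pairs of equal or adjacent unit intervals. There are $O(\tau/r)$ pairs of length $r$. By bilinearity, each enters $\partial_{\varphi_0}^2W_0$ with weight $(r/\tau)^2$.

Use Eq. (22) for the nonadjacent pairs, and Eqs. (13) and (16) for the others. The sum of $r^{-1/8}$ over dyadic $r$ converges, so

$$
\tau\,\mathbb E_\tau\sigma_{\varphi_0}^2=M-\tau\,\mathbb E_\tau\partial_{\varphi_0}^2W_0\le M_1,\qquad M_1=M+C_{M,\Lambda}\lambda^2.
$$

By the first part of the proof, $\mathbf e\cdot X_\tau/\sqrt\tau$ converges under $\mathbb P_\tau$ to a centered Gaussian of variance $\nu=(1-\kappa)/M$. Insert $F=\sin(q\,\mathbf e\cdot X_\tau/\sqrt\tau)$ in Eq. (15), apply the Cauchy–Schwarz inequality, and let $\tau\to\infty$. This gives $qe^{-\nu q^2/2}\le q\sqrt{M_1\nu}$. Letting $q\to0$ proves $M^*=1/\nu\le M_1$. ∎

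## III. Quench dynamics and Ramsey response

### A. Quench protocol and thermodynamic limit

The impurity starts with momentum $\mathbf p$, the gas starts in the state $\hat\rho$, and the interaction acts for $t>0$. The Ramsey response is

$$
S_{\mathbf p}(t)=\operatorname{Tr}\big[\hat\rho\,\langle\mathbf p|e^{i\hat H_0t}e^{-i\hat Ht}|\mathbf p\rangle\big]=\int A_{\mathbf p}(d\omega)\,e^{-i\omega t}.\tag{23}
$$

The initial state is a mixture of eigenstates of $\hat H_0$, so the injection spectrum $A_{\mathbf p}$ is a probability measure.

The $n$th Dyson term of $S_{\mathbf p}$ is bounded by $(|t|\|\hat V\|)^n/n!$. By Wick's theorem it is a finite sum of Riemann sums. Hence $S_{\mathbf p}$ has a continuous thermodynamic limit, and $A_{\mathbf p}$ converges weakly. The integral of $e^{-\beta\omega}$ is bounded uniformly in the volume, by Sec. II B. The identity

$$
\int A_{\mathbf p}(d\omega)\,e^{-\tau\omega}=e^{\tau p^2/2M}\,\mathcal G_{\mathbf p,T}(\tau),\qquad0\le\tau<\beta,\tag{24}
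$$

therefore survives the limit, which we always take first. For a thermal impurity, $S$ and $A$ are the averages of $S_{\mathbf p}$ and $A_{\mathbf p}$ with the Maxwell weight $(2\pi MT)^{-3/2}e^{-p^2/2MT}$.

To separate the polaron line from the background, choose any resolution $w(T)$ with $w\to0$ and $w/T\to\infty$. Define

$$
\bar S_{\mathbf p}(t)=\int A_{\mathbf p}(d\omega)\,e^{-(\omega-E)^2/2w^2}e^{-i(\omega-E)t},\tag{25}
$$

and likewise $\bar S$. This is $e^{iEt}S_{\mathbf p}(t)$ averaged over a Gaussian time window of width $1/w$. The window is long compared with the Fermi time and short compared with $1/T$.

### B. Results

**Theorem 1.** Let $0<\lambda\le\lambda_0$, and fix any finite $M>0$ and $\Lambda\ge2$. Then $Z\ge(2+M)^{-C_\Lambda\lambda^2}$ and $\kappa=1-M/M^*\in(0,1)$. As $T\to0$, for each $\mathbf q$ and uniformly for $s$ in bounded intervals,

$$
\bar S_{\sqrt T\mathbf q}(s/T)\to Ze^{i\kappa sq^2/2M},\qquad
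\bar S(s/T)\to\frac Z{(1-i\kappa s)^{3/2}}.\tag{26}
$$

In the variable $x=(\omega-E)/T$, the thermal spectrum converges, against continuous functions of compact support, to

$$
\frac{2Z}{\sqrt\pi\,\kappa^{3/2}}\sqrt{-x}\;e^{x/\kappa}\,\theta(-x)\,dx.\tag{27}
$$

The unaveraged signal obeys $\sup_t|e^{iEt}S(t)-\bar S(t)|\le1-Z+o(1)$.

*Proof.* The bounds on $Z$ and $\kappa$ were obtained in Secs. II E and II F. Set $\mathbf p=\sqrt T\mathbf q$ and $y=(\omega-E)/T+\kappa q^2/2M$. Combine Eq. (24) at $\tau=u/T$ with Lemmas 2 and 4, using $e^{E\tau}\mathcal Z(\tau)\le1$. This gives

$$
\int e^{-uy}\,dA_{\mathbf p}\to Z\qquad(0<u\le\tfrac12).
$$

Consequently $\int(e^{-y/8}-e^{-y/4})^2dA_{\mathbf p}\to Z-2Z+Z=0$.

For a continuous $f$ of compact support and any $\delta>0$, there is a constant $b$ such that

$$
|f(y)-f(0)e^{-y/4}|\le\delta+b\,(e^{-y/8}-e^{-y/4})^2
$$

for all real $y$. Hence $\int f(y)\,dA_{\mathbf p}\to Zf(0)$.

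Since $w/T\to\infty$, the filtered measure in Eq. (25) has the same limit on bounded $y$ intervals. We must exclude extra weight at $T\ll|\omega-E|\lesssim w$. For any fixed $\tau$,

$$
e^{-(\omega-E)^2/2w^2}\le e^{\tau^2w^2/2}\,e^{-\tau(\omega-E)}.
$$

By Eqs. (5), (17) and (24), the integral of the right side tends to $e^{E\tau}\mathcal Z(\tau)$. This decreases to $Z$ as $\tau\to\infty$. The total filtered weight therefore tends to $Z$, and the filtered measure converges weakly to $Z\delta(y)$. Its Fourier transform converges locally uniformly, which is the first limit in Eq. (26).

The Maxwell distribution of $\mathbf q$ does not depend on $T$. Under it, $\varepsilon=q^2/2M$ has density $2\sqrt{\varepsilon/\pi}\,e^{-\varepsilon}$. Dominated convergence gives the second limit in Eq. (26), and gives Eq. (27) on substituting $x=-\kappa\varepsilon$. Finally, the weight removed by the filter tends to $1-Z$, which bounds the difference from the unaveraged signal. ∎

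The next statement needs neither weak coupling nor low temperature.

**Theorem 2.** For any real $g$, finite $\Lambda$ and fixed $t$, the response $S(t)$ is real-analytic in $T>0$, at fixed chemical potential or fixed density. At fixed $g$, $\Lambda$ and $T$, it converges to the static-impurity response as $M\to\infty$, uniformly on bounded time intervals.

*Proof.* Introduce two fermion species $\hat a,\hat b$ whose quanta carry energies $\pm\epsilon_k$ and momenta $\pm\mathbf k$. Substitute

$$
\hat c_{\mathbf k}\to\hat a_{\mathbf k}+\hat b^\dagger_{\mathbf k},\qquad
\hat c^\dagger_{\mathbf k}\to(1-n_k)\hat a^\dagger_{\mathbf k}+n_k\hat b_{\mathbf k}.
$$

Vacuum expectation values then reproduce all thermal Wick contractions, and they continue these to complex $n_k$. The free evolution remains unitary, and the interaction has norm at most $C_\Lambda|g|(1+\sup|n_k|)$. The Dyson series thus converges uniformly in $\mathbf p$ and $M$, for bounded $t$ and bounded complex $n_k$.

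The occupations are analytic in $(\beta,\mu)$ near every real point with $\beta>0$, uniformly in $k<\Lambda$. The Maxwell weight is analytic and integrable for $\operatorname{Re}\beta>0$. This proves joint analyticity. At fixed density, $\mu(T)$ is analytic by the implicit function theorem.

In each Dyson term, $M$ enters through recoil energies $[(\mathbf p+\mathbf k)^2-p^2]/2M$ with bounded $\mathbf k$. After rescaling $\mathbf p$ by $\sqrt{MT}$, these tend to zero as $M\to\infty$. Dominated convergence proves the second claim. ∎

## IV. Discussion

*Nature of the crossover.* For $T\ll T^*$, the thermal corrections to the gap and occupations in Ref. [9] are of order $e^{-2T^*/T}$. The exact coherent contrast instead decays on the much shorter time $1/\kappa T$, as

$$
|\bar S(t)|\to Z\,[1+(\kappa Tt)^2]^{-3/4}.
$$

This decay does not signal melting. By Eq. (26), each momentum component keeps its full contrast $Z$, and the components dephase only because $M^*\ne M$.

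The scale $T^*$ retains a meaning in the exact theory. For a path that stays put, the last term of Eq. (18) is of order $\lambda^2$ at $\tau\sim\beta$, however low the temperature. Recoil suppresses it by a power of $T/T^*$, with a constant independent of $M$. Reference [9] anticipates that the closing of the gap represents a crossover. Theorem 2 confirms that it leaves no singularity in the response at any finite time.

*Range of validity.* Theorem 1 assumes weak coupling and a finite cutoff. For $a<0$,

$$
\frac1\lambda=\frac{m_r}{2\pi}\Big(\frac1{|a|}-\frac{2m\Lambda}{\pi M}\Big),
$$

so heavy impurities may have $\Lambda|a|\gg1$. We have not treated the strict zero-range limit at fixed $M$. Nor does Theorem 1 cover the strong couplings studied numerically in Ref. [9]. It gives no convergence rate in Eq. (26), and it does not describe times $t\gg1/T$, where collisions should matter. Our thermal state includes all total momenta, whereas Ref. [9] works in the sector of zero total momentum.

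*Experimental relevance.* Equation (27) is a one-sided line with its edge at $E$ and its maximum at $E-\kappa T/2$. At known temperature, its width or the Ramsey decay time determines $M^*$.

Theorem 2 also bears on the beats. Any revival of $|S(t)|$ in the static problem at a given $T>0$ persists for all sufficiently heavy impurities, although $T/T^*\to\infty$ in that limit. Such revivals are familiar from static determinant calculations [2,3], so $T^*$ cannot be a general threshold for beats at finite times. Consistently with this, beats have been observed for $^{133}$Cs in $^6$Li at $T=0.19(3)E_F$ [21], which is about $8T^*$.

## V. Conclusion

We have derived the low-temperature Ramsey response of a weakly coupled mobile impurity without approximating its recoil. On the time scale $1/T$, thermal excitations of the gas drop out, and the response is fixed by the zero-temperature parameters $E$, $Z$ and $M^*$. The polaron keeps its weight, while its thermal motion produces the algebraic decay (1) and the line shape (27). Extending this law to resonant zero-range interactions, and controlling the later collisional decay, are natural next steps.
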